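\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}
\newcommand{\loc}{{\mathrm{loc}}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\sign}{\mathrm{sign}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{estimate}{Estimate}[section]

\numberwithin{equation}{section}

\title[High-resolution schemes for nonconvex equations]
{Convergence and nonconvergence of high-resolution difference
approximations of nonconvex convection-diffusion equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
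  We determine when semi-discrete MUSCL schemes, with the usual
  mesh-independent slope limiters, select the entropy solution of a
  one-dimensional scalar problem with nonconvex flux. Limits of
  computations with monotone data satisfy Lax's shock inequalities for
  every flux if and only if the limiter $\phi$ lies below the curve
  $\phi^*(\theta)=2\theta(\theta-1-\log\theta)/(\theta-1)^2$. The minmod
  limiter does. Under this condition we prove convergence for all $BV$
  data and all nowhere constant fluxes with at most one inflection
  point, such as the Buckley--Leverett flux. The convergence is uniform
  in the coefficient of any strictly increasing diffusion function. The
  van Leer, monotonized central and superbee limiters each fail for a
  flux of this class. With two inflection points all second order TVD
  limiters fail, minmod included. Earlier convergence theorems for
  these schemes require a convex flux.
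\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
Two-phase flow in porous rock, the settling of suspensions, and dense
traffic are modeled by convection-dominated equations whose flux need
not be convex. Their solutions contain sharp fronts. A numerical method
should resolve these fronts with few grid points and move them at the
correct speed. The two demands compete, since the dissipation that
smears a front is also what singles it out among the weak solutions.

We study this conflict for the problem
\begin{equation}\label{eq:main}
  \begin{cases}
    \partial_t u+\partial_x f(u)=\eps\,\partial_x^2A(u),
    &(x,t)\in\Pi_T=\R\times(0,T),\\
    u(x,0)=u^0(x), & x\in\R,
  \end{cases}
\end{equation}
where $0\le\eps\le1$, $A$ is nondecreasing, and $u^0\in BV(\R)$. It has
a unique entropy solution \cite{Kruzkov,Carrillo,AM}. Monotone
difference schemes converge to this solution for every flux
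\cite{CM,EK}, and $L^1$ error estimates are available in terms of the
mesh size $h$. Kuznetsov \cite{Kuznetsov} obtained the order $h^{1/2}$
for $\eps=0$. Karlsen, Risebro and Storr{\o}sten \cite{KRS}, whose work
is our starting point, obtained $h^{1/3}$ for strongly degenerate
diffusion; see \cite{KRS2} for several space dimensions.

Monotone schemes are only first order accurate, however, and practical
computations mostly use high-resolution schemes of MUSCL type
\cite{vanLeer,Harten,Sweby,KT}. In the simplest case, $f'\ge0$ and
$\eps=0$, such a scheme reads
\begin{equation}\label{eq:simple}
  \frac{du_j}{dt}+\frac{f(u_j^-)-f(u_{j-1}^-)}{h}=0,\qquad
  u_j^-=u_j+\frac12\,\phi\Bigl(\frac{u_j-u_{j-1}}{u_{j+1}-u_j}\Bigr)
  (u_{j+1}-u_j).
\end{equation}
The function $\phi$ is the limiter. It is chosen so that the total
variation does not increase (the TVD property), and consequently a
subsequence of the approximations converges to a weak solution. The
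question that precedes any error estimate is this: for which $\phi$ and
$f$ is the limit the entropy solution?

For convex fluxes much is known. Osher \cite{Osher} proved convergence
after a further restriction of the slopes. The minmod limiter,
$\phi(\theta)=\min\{\theta,1\}$ for $\theta>0$, was treated by Lions and
Souganidis \cite{LS} and by Yang \cite{Yang}. Other limiters and fully
discrete schemes are studied in \cite{Yang2,LL,JY,PT}. For nonconvex
fluxes, convergence has been proved for schemes that are altered for the
purpose, for instance by a mesh-dependent bound on the slopes
\cite{CCL} or by an entropic projection \cite{BBP}; see also the recent
discontinuous Galerkin methods in \cite{WS}. For \eqref{eq:simple}
itself we know only of numerical evidence. The experiments of Kurganov,
Petrova and Popov \cite{KPP} indicate that compressive limiters produce
wrong solutions where minmod does not, and Qiu and Shu \cite{QS} report
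further failures of high order methods. To our knowledge the question
has remained open even for minmod and the Buckley--Leverett equation.

A formal calculation suggests an answer. Let $f(u)=u$, and consider a
profile that decays to the right by a factor $\theta>1$ per cell. The
scheme \eqref{eq:simple} translates it with the speed
\begin{equation}\label{eq:speed}
  k(\theta)=\frac{\theta-1}{\log\theta}
  \Bigl(1-\frac{\theta-1}{2\theta}\,\phi(\theta)\Bigr).
\end{equation}
If $k(\theta)<1$, the foot of a front can lag behind the
characteristics, as it must in a shock that emits them. The same can
happen at the back of a front if $k(\theta)>1$ for some $\theta<1$. Both
possibilities are excluded exactly when
\begin{equation}\label{eq:crit}
  \phi(\theta)\le\phi^*(\theta):=
  \frac{2\theta\,(\theta-1-\log\theta)}{(\theta-1)^2}
  \qquad\text{for all $\theta>0$.}
\end{equation}
Thus $\phi^*$ is the limiter that reconstructs exponentials exactly. We
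prove the following.
\begin{itemize}
\item[(1)] Condition \eqref{eq:crit} is necessary and sufficient for
  the limits of computations with monotone data to satisfy Lax's shock
  inequalities for every flux (Theorems~\ref{thm:lax} and
  \ref{thm:necessary}).
\item[(2)] If \eqref{eq:crit} holds, and $f$ has at most one inflection
  point and is not constant on any interval, then the scheme converges
  to the entropy solution for all $BV$ data. If $A$ is strictly
  increasing, the convergence is uniform in $\eps\in[0,1]$
  (Theorem~\ref{thm:main}). This covers minmod, and also a third order
  limiter.
\item[(3)] The van Leer, van Albada, monotonized central, superbee and
  Koren limiters each fail for a smooth increasing flux with one
  inflection point (Theorems~\ref{thm:tanh} and \ref{thm:riemann}).
\item[(4)] There is a smooth increasing flux with two inflection points
  for which \eqref{eq:simple}, started from Riemann data, converges to
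  a wrong solution for \emph{every} limiter in Sweby's second order TVD
  region (Theorem~\ref{thm:riemann}).
\end{itemize}
In particular, no error estimate like those of \cite{Kuznetsov,KRS} can
hold for these schemes and general fluxes.

The calculation \eqref{eq:speed} is far from a proof. Numerical fronts
need not have exponential tails, and the scheme does not preserve order,
so they cannot be compared with fronts that do. Two devices overcome
this. First, we average the tail against a wide Gaussian, which is
locally an exponential with a slowly varying rate. Since $\phi^*$ is
concave, we can bound $\phi$ in each cell by the tangent to $\phi^*$
that belongs to the local rate. The resulting linear expressions
telescope, whatever the shape of the tail. Second, we penalize the test
function argument of Barles and Souganidis \cite{BS} with the total
variation. This locates a point where the numerical solution, viewed at
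the grid scale, is monotone. The use of the integrated equation for
MUSCL schemes comes from \cite{LS}, and the combination of Vol$'$pert's
theory with the decay of extrema is in the spirit of \cite{Yang}.

Section~\ref{sec:prelim} recalls facts about shocks and viscosity
solutions, and Section~\ref{sec:scheme} introduces the scheme and its a
priori bounds. The positive results are proved in
Section~\ref{sec:conv}. The counterexamples occupy
Sections~\ref{sec:waves} and \ref{sec:riemann}, and
Section~\ref{sec:final} lists what remains open.

\section{Preliminary material}\label{sec:prelim}
All data take their values in a fixed compact interval $I$. We assume
that $A\in C^1(\R)$ is nondecreasing and that $f\in C^1(\R)$. In
Theorems~\ref{thm:lax} and \ref{thm:necessary}, and in the lemmas and
estimates used for them, $f$ need only be locally Lipschitz continuous.

\begin{definition}
  A \emph{shock} is a function equal to $u_l$ for $x<st$ and to
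  $u_r\ne u_l$ for $x>st$, where $f(u_r)-f(u_l)=s(u_r-u_l)$. It
  satisfies \emph{Lax's inequalities} if $f'(u_l)\ge s\ge f'(u_r)$. It
  is \emph{admissible} if
  \begin{equation*}
    g(z):=\sign(u_r-u_l)\bigl(f(z)-f(u_l)-s(z-u_l)\bigr)\ge0
    \quad\text{for all $z$ between $u_l$ and $u_r$.}
  \end{equation*}
\end{definition}

We say that $f$ has \emph{at most one inflection point} if $I$ can be
cut into two intervals, one of which may be a point, such that $f$ is
convex on one and concave on the other. The Buckley--Leverett fluxes
$u^2/(u^2+m(1-u)^2)$, $m>0$, on $I=[0,1]$ are examples.

\begin{lemma}\label{lem:laxol}
  If $f$ has at most one inflection point, then every shock with states
  in $I$ that satisfies Lax's inequalities is admissible.
\end{lemma}

\begin{proof}
  Let $a<b$ be the two states. Then $g(a)=g(b)=0$ and
  $g'(a)\ge0\ge g'(b)$. Cut $[a,b]$ into a part where $g$ is convex and
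  a part where it is concave. On the convex part $g$ lies above its
  tangent at $a$ or at $b$, so $g\ge0$ there. Hence $g\ge0$ at both ends
  of the concave part, and therefore on all of it.
\end{proof}

We call $(x_0,t_0)\in\Pi_T$ a \emph{jump point} of $u$ if
$u(x_0+\lambda x,t_0+\lambda t)$ converges in $L^1_\loc(\R^2)$, as
$\lambda\downarrow0$, to a function with two different constant values
on the two sides of a line through the origin. If $u$ is a bounded weak
solution of \eqref{eq:main} with $\eps=0$, then so is this limit, which
is therefore a shock. The next result is due to Vol$'$pert
\cite{Volpert}.

\begin{lemma}\label{lem:volpert}
  Let $u\in L^\infty(\Pi_T)\cap BV_\loc(\Pi_T)\cap
  C([0,T];L^1_\loc(\R))$ be a weak solution of \eqref{eq:main} with
  $\eps=0$. If the shock at every jump point is admissible, then $u$ is
  the entropy solution.
\end{lemma}

We also need the integrated equation
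\begin{equation}\label{eq:HJ}
  \partial_tU+f(\partial_xU)=\eps A'(\partial_xU)\,\partial_x^2U.
\end{equation}
Sub- and supersolutions are meant in the viscosity sense \cite{CIL}.
They are always taken continuous on $\R\times[0,T]$ and Lipschitz
continuous in $x$, uniformly in $t$.

\begin{lemma}\label{lem:HJ}
  \textnormal{(a)} A subsolution of \eqref{eq:HJ} that lies below a
  supersolution at $t=0$ does so for all $t\in[0,T]$.

  \textnormal{(b)} Let $U^0$ be a primitive of $u^0\in BV(\R)$. Then
  \eqref{eq:HJ} has a solution $U$ with initial value $U^0$, and
  $u=\partial_xU$ is the entropy solution of \eqref{eq:main}. If
  $\eps=0$, then $\partial_tU=-f(u)$.

  \textnormal{(c)} If $\eps_n\to\eps$, and $u^0_n\to u^0$ in
  $L^1_\loc(\R)$ with values in $I$ and uniformly bounded variation,
  then the entropy solutions converge in $C([0,T];L^1_\loc(\R))$.
\end{lemma}

Part (a) is the comparison principle of \cite{GGIS}. Parts (b) and (c)
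are standard consequences of (a), the vanishing viscosity method, and
the stability of viscosity solutions; see \cite{KR} for $\eps=0$.

\section{Difference scheme}\label{sec:scheme}
\begin{definition}[Numerical flux]
  A numerical flux is a locally Lipschitz function $F(u,v)$ with
  $F(u,u)=f(u)$ that is nondecreasing in $u$ and nonincreasing in $v$.
\end{definition}

\begin{definition}[Limiter]
  A limiter is a function $\phi:\R\to[0,2]$, vanishing on
  $(-\infty,0]$, such that
  \begin{equation*}
    S(r,r'):=\phi(r/r')\,r',\qquad S(r,0):=0,
  \end{equation*}
  is Lipschitz continuous on $\R^2$, with constant $L$ say.
\end{definition}

Note that $S$ is odd, that $S(r,r')=0$ if $rr'\le0$, and that otherwise
$S(r,r')/r\in[0,L]$ and $S(r,r')/r'\in[0,2]$.

Let $x_j=jh$, let $u_j$ be the unknown in the cell $(x_{j-1},x_j]$, and
put $\rho_j=u_{j+1}-u_j$. The values reconstructed at $x_j$ from the
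left and from the right are
\begin{equation*}
  u_j^-=u_j+\tfrac12S(\rho_{j-1},\rho_j),\qquad
  u_j^+=u_{j+1}-\tfrac12S(\rho_{j+1},\rho_j).
\end{equation*}
Both lie between $u_j$ and $u_{j+1}$. The scheme is
\begin{equation}\label{eq:scheme}
  h\frac{du_j}{dt}=J_{j-1}-J_j,\qquad
  J_j=F(u_j^-,u_j^+)-\frac{\eps}{h}\bigl(A(u_{j+1})-A(u_j)\bigr),
\end{equation}
and the $u_j(0)$ are the cell averages of $u^0$. We write $u_h$ for the
piecewise constant function with values $u_j$, and set
$\TV(t)=\sum_j\abs{\rho_j(t)}$. The \emph{primitive} of the numerical
solution is defined, up to a constant, by
\begin{equation*}
  U_j-U_{j-1}=hu_j,\qquad \frac{dU_j}{dt}=-J_j.
\end{equation*}
Its piecewise linear interpolant, with $U_h(x_j,t)=U_j(t)$, satisfies
$\partial_xU_h=u_h$.

The class of schemes \eqref{eq:scheme} has three invariances. The
reflection $u\mapsto-u$ replaces $F(u,v)$ by $-F(-u,-v)$ and $A(u)$ by
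$-A(-u)$. The reflection $x\mapsto-x$ replaces $F(u,v)$ by $-F(v,u)$.
A dilation of $(x,t)$ changes $h$ and preserves $\nu:=\eps/h$; in
particular we can always pass to the \emph{unit grid} $h=1$. None of
these changes the limiter.

\begin{lemma}\label{lem:basic}
  The scheme has a unique global solution. It takes values in $I$,
  $\TV$ is nonincreasing, and monotone data remain monotone. Moreover,
  \begin{equation}\label{eq:incr}
    h\frac{du_j}{dt}=-C_j\rho_{j-1}+D_j\rho_j,\qquad
    0\le C_j,D_j\le C(1+\nu).
  \end{equation}
\end{lemma}

\begin{proof}
  By the bounds on $S$, $u_j^--u_{j-1}^-$ is a multiple of $\rho_{j-1}$
  and $u_j^+-u_{j-1}^+$ is a multiple of $\rho_j$, with factors in
  $[0,1+L/2]$. The monotonicity of $F$ and $A$ then gives
  \eqref{eq:incr} for any sequence with values in $I$. By Harten's lemma
  \cite{Harten}, a sufficiently short forward Euler step has the stated
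  properties. The right-hand side of \eqref{eq:scheme} is locally
  Lipschitz in $\ell^\infty$, so the Euler polygons converge to the
  unique solution.
\end{proof}

\begin{lemma}\label{lem:compact}
  Let $h\to0$ along a sequence, with $\eps=\eps_h\in[0,1]$, and suppose
  that $\TV(0)$ and $U_h(0,0)$ are bounded. Along a subsequence,
  $U_h\to U$ locally uniformly on $\R\times[0,T]$, and
  $u_h\to u:=\partial_xU$ in $C([0,T];L^1_\loc(\R))$. If $\eps_h=O(h)$,
  then $\partial_tU=-f(u)$, and $u\in BV_\loc(\Pi_T)$ is a weak solution
  of \eqref{eq:main} with $\eps=0$.
\end{lemma}

\begin{proof}
  The function $-\partial_tU_h$ interpolates the $J_j$, so it differs
  from $f(u_h)$ by at most $C(h+\eps)\TV(0)$ in $L^1(\R)$. Mollifying in
  $x$ at a scale $\lambda$, we find
  \begin{equation*}
    \abs{U_h(x,t)-U_h(x,t')}\le C\lambda+C(1+\lambda^{-1})\abs{t-t'}.
  \end{equation*}
  The theorems of Arzel\`a--Ascoli and Helly give the convergence. If
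  $\eps_h=O(h)$, then $\partial_tU_h+f(u_h)\to0$, and
  $\norm{\partial_tu_h(\cdot,t)}_{L^1(\R)}\le C$ by \eqref{eq:incr}.
\end{proof}

The decay of a local maximum is paid for by the total variation.

\begin{lemma}\label{lem:extremum}
  Let $i<k$ and $\mu(t)=\max_{i\le j\le k}u_j(t)$. If
  $\mu>\max\{u_i,u_k\}$ on $[t_1,t_2]$, then
  \begin{equation*}
    0\le2\bigl(\mu(t_1)-\mu(t_2)\bigr)\le\TV(t_1)-\TV(t_2).
  \end{equation*}
\end{lemma}

\begin{proof}
  For almost every $t$ we have $\dot\rho_j=0$ whenever $\rho_j=0$, and
  $\dot\mu=\dot u_n$ for every maximizing index $n$. Since
  $\{\dot u_j\}\in\ell^1$, it follows that
  \begin{equation*}
    \frac{d}{dt}\TV=\sum_js_j\dot\rho_j=\sum_j(s_{j-1}-s_j)\dot u_j
  \end{equation*}
  for any $s_j\in[-1,1]$ with $s_j\rho_j=\abs{\rho_j}$. By
  \eqref{eq:incr}, each term of the last sum is nonpositive. Because
  $i<n<k$, we may choose $s_{n-1}=1$ and $s_n=-1$. Hence
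  $\frac{d}{dt}\TV\le2\dot\mu\le0$.
\end{proof}

We next collect the properties of the critical limiter. Let
$E(\xi)=\int_0^1e^{\xi z}\,dz=(e^\xi-1)/\xi$.

\begin{lemma}\label{lem:phistar}
  The function $\phi^*$ is increasing and concave, with
  $\phi^*(0+)=0$, $\phi^*(1)=1$, $(\phi^*)'(1)=\frac13$, and $\phi^*<2$.
  It satisfies
  \begin{equation}\label{eq:exact}
    E(\xi)\Bigl(1-\tfrac12(1-e^{-\xi})\,\phi^*(e^\xi)\Bigr)=1,
    \qquad \xi\in\R.
  \end{equation}
  The tangent to $\frac12\phi^*$ at $\theta=e^\xi$ has slope and
  intercept
  \begin{equation}\label{eq:PQ}
    P(\xi)=\frac{(\theta+1)\xi-2(\theta-1)}{(\theta-1)^3},\qquad
    Q(\xi)=\frac{\theta(\theta^2-1-2\theta\xi)}{(\theta-1)^3}.
  \end{equation}
  These satisfy $P\ge0$, $0\le Q\le1$, and $Q(+\infty)=1$. If
  \eqref{eq:crit} holds, then
  \begin{equation}\label{eq:tangent}
    \tfrac12S(r,r')\le P(\xi)\,r+Q(\xi)\,r'
    \qquad\text{for all $r,r'\ge0$ and $\xi\in\R$.}
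  \end{equation}
\end{lemma}

\begin{proof}
  The first statement is read off from
  \begin{equation*}
    \phi^*(\theta)=2\int_0^1\frac{z\theta}{1-z+z\theta}\,dz.
  \end{equation*}
  Formulas \eqref{eq:exact} and \eqref{eq:PQ} are direct computations,
  and the rest follows from them and from concavity.
\end{proof}

\begin{example}
  By concavity, the minmod limiter satisfies \eqref{eq:crit}. So does
  $\phi=\min\{2\theta,\phi^*\}$. The latter lies in Sweby's second order
  TVD region \cite{Sweby}, which is the region between minmod and the
  superbee limiter $\max\{\min\{2\theta,1\},\min\{\theta,2\}\}$. It is
  formally third order accurate where the solution is smooth and
  strictly monotone, because $\phi'(1)=\frac13$.
\end{example}

\section{Convergence}\label{sec:conv}
Fix positive numbers $B$ and $R$. We measure the worst error over a
bounded set of data,
\begin{equation*}
  \mathcal{E}(h,\eps)=\sup_{u^0}\ \sup_{0\le t\le T}
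  \norm{u_h(\cdot,t)-u(\cdot,t)}_{L^1(-R,R)}.
\end{equation*}
Here $u^0$ ranges over the functions with values in $I$ and
$\abs{u^0}_{BV(\R)}\le B$, and $u$ is the entropy solution of
\eqref{eq:main}.

\begin{theorem}\label{thm:main}
  Let the limiter satisfy \eqref{eq:crit}. Suppose that $f$ has at most
  one inflection point and is not constant on any subinterval of $I$,
  and that $F$ is differentiable at $(b,b)$ for each $b\in I$. Then, for
  every $K\ge0$,
  \begin{equation*}
    \lim_{h\to0}\ \sup_{0\le\eps\le Kh}\mathcal{E}(h,\eps)=0.
  \end{equation*}
  If $A$ is strictly increasing, then
  \begin{equation*}
    \lim_{h\to0}\ \sup_{0\le\eps\le1}\mathcal{E}(h,\eps)=0.
  \end{equation*}
\end{theorem}

The Godunov, Engquist--Osher and Lax--Friedrichs fluxes all satisfy the
condition on $F$. The derivative $A'$ is allowed to vanish. The main
step of the proof is the following result, in which the shape of $f$ is
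arbitrary.

\begin{theorem}\label{thm:lax}
  Let the limiter satisfy \eqref{eq:crit}. Let $u$ be a limit, as in
  Lemma~\ref{lem:compact}, of solutions of \eqref{eq:scheme} with
  $\eps_h=O(h)$ and monotone initial data. Consider the shock
  $(u_l,u_r,s)$ at any jump point of $u$. Then $f'(u_r)\le s$ if $F$ is
  differentiable at $(u_r,u_r)$, and $f'(u_l)\ge s$ if $F$ is
  differentiable at $(u_l,u_l)$.
\end{theorem}

\subsection{Estimates}
In this subsection \eqref{eq:crit} holds and time plays no role. Fix
$b\in I$ and a nondecreasing sequence $\{u_j\}$ in $I$ with $u_j\le b$.
Put $v_j=b-u_j$, so that $\rho_j=v_j-v_{j+1}\ge0$, and
\begin{align*}
  \alpha_j&:=b-u_j^-=v_j-\tfrac12S(\rho_{j-1},\rho_j),\\
  \beta_j&:=b-u_j^+=v_{j+1}+\tfrac12S(\rho_{j+1},\rho_j).
\end{align*}
Then
\begin{equation}\label{eq:crude}
  0\le\alpha_j\le v_j,\qquad 0\le\beta_j\le(1+L/2)\,v_{j+1}.
\end{equation}
For $0<\gamma\le1$ and $y\in\R$, let $\Phi(z)=e^{-\gamma z^2/2}$ and
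\begin{equation}\label{eq:weights}
  \Phi_j=\Phi(j-y),\qquad \Psi_j=\int_j^{j+1}\Phi(z-y)\,dz,\qquad
  \xi_j=\gamma(y-j).
\end{equation}
We use $\Phi_j$ to weight the cell $j$, and $\Psi_j$ to weight the
interface between the cells $j$ and $j+1$. The number $\xi_j$ is the
local exponential rate of the weight:
\begin{equation}\label{eq:gauss}
  \Phi(j+z-y)=\Phi_j\,e^{\xi_jz}e^{-\gamma z^2/2}.
\end{equation}
Set $c_{-1}=-P$, $c_0=1+P-Q$, $c_1=Q$, and
\begin{equation*}
  X_j=\sum_{k=-1}^1c_k(\xi_j)\,v_{j+k},\qquad
  Y_j=\sum_{k=-1}^1c_k(-\xi_{j+1})\,v_{j+1-k}.
\end{equation*}
Applying \eqref{eq:tangent} with $\xi=\xi_j$ and with $\xi=-\xi_{j+1}$
gives
\begin{equation}\label{eq:XY}
  X_j\le\alpha_j,\qquad \beta_j\le Y_j.
\end{equation}
Finally, let $\delta=\sum_j\Phi_jv_j$.

\begin{estimate}\label{est:linear}
  There are an absolute constant $C$ and a function $\omega$ of $\gamma$
  alone, with $\omega(0+)=0$, such that
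  \begin{gather*}
    \Bigl|\sum_j\Psi_jX_j-\delta\Bigr|
    +\Bigl|\sum_j\Psi_jY_j-\delta\Bigr|\le\omega(\gamma)\,\delta,\\
    \sum_j\Psi_j\bigl(\abs{X_j}+\abs{Y_j}\bigr)\le C\delta.
  \end{gather*}
\end{estimate}

\begin{proof}
  Let $n_k(\xi)=E(\xi)c_k(\xi)e^{-k\xi}$ and $\theta=e^\xi$. Since
  $P\theta+Q=\frac12\phi^*(\theta)$, the identity \eqref{eq:exact} says
  that
  \begin{equation}\label{eq:sumone}
    n_{-1}+n_0+n_1=E(\xi)\bigl(1-(1-\theta^{-1})(P\theta+Q)\bigr)=1.
  \end{equation}
  By \eqref{eq:PQ},
  \begin{equation*}
    n_{-1}=-\frac{\theta\bigl((\theta+1)\xi-2(\theta-1)\bigr)}
    {\xi(\theta-1)^2},\qquad
    n_1=\frac{\theta^2-1-2\theta\xi}{\xi(\theta-1)^2}.
  \end{equation*}
  These functions are continuous and have finite limits as
  $\xi\to\pm\infty$. Hence all three $n_k$ are bounded and uniformly
  continuous on $\R$.

  From \eqref{eq:gauss} we obtain, uniformly in $j$ and $y$,
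  \begin{equation*}
    \Psi_j=\Phi_jE(\xi_j)(1+O(\gamma))
    =\Phi_{j+1}E(-\xi_{j+1})(1+O(\gamma)),
  \end{equation*}
  and $\Phi_j=\Phi_{j+k}e^{-k\xi_j}(1+O(\gamma))$ for $\abs{k}\le1$.
  Writing $m_j=\Phi_jv_j\ge0$, we therefore have
  \begin{align*}
    \Psi_jX_j&=\sum_k\bigl(n_k(\xi_j)+O(\gamma)\bigr)m_{j+k},\\
    \Psi_jY_j&=\sum_k\bigl(n_k(-\xi_{j+1})+O(\gamma)\bigr)m_{j+1-k}.
  \end{align*}
  The second inequality follows. After summation over $j$, the
  coefficient of $m_i$ is $\sum_kn_k(\xi_{i-k})+O(\gamma)$ in the first
  sum and $\sum_kn_k(-\xi_{i+k})+O(\gamma)$ in the second. As
  $\abs{\xi_{i\pm k}-\xi_i}\le\gamma$, uniform continuity and
  \eqref{eq:sumone} give the first inequality.
\end{proof}

We now pass to the nonlinear flux. Smallness of $\delta$ does not make
$v_j$ small on the left, where the weight is small, and that part of the
front may contribute a fixed fraction of $\delta$. What saves us is that
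the weight is very steep there.

\begin{estimate}\label{est:flux}
  Suppose that $F$ is differentiable at $(b,b)$. For each $\eta>0$ there
  are $\gamma\in(0,1]$ and $\delta_0>0$, independent of $\{u_j\}$ and
  $y$, such that $\delta\le\delta_0$ implies
  \begin{equation*}
    \sum_j\Psi_j\bigl(f(b)-F(u_j^-,u_j^+)\bigr)\ge(f'(b)-\eta)\,\delta.
  \end{equation*}
\end{estimate}

\begin{proof}
  It suffices to prove this with $C\eta$ in place of $\eta$, where $C$
  depends only on $F$ and $I$. Let
  $H(\alpha,\beta)=f(b)-F(b-\alpha,b-\beta)$, which is nondecreasing in
  $\alpha$. Denote the partial derivatives of $F$ at $(b,b)$ by
  $\kappa_+$ and $-\kappa_-$. Then $\kappa_\pm\ge0$ and
  $\kappa_+-\kappa_-=f'(b)$.

  Choose $\gamma$ with $\omega(\gamma)\le\eta$, and $\sigma>0$ such that
  \begin{equation*}
    H(\alpha,\beta)\ge\kappa_+\alpha-\kappa_-\beta-\eta(\alpha+\beta)
    \qquad\text{for $0\le\alpha,\beta\le\sigma$.}
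  \end{equation*}
  Put $\sigma'=\sigma/(2+L)$. Choose $\Xi\ge1$ so large that
  $\Xi\sigma'\ge1/\eta$ and $(1-Q(\xi))\abs{I}\le\sigma/2$ for
  $\xi\ge\Xi$. Finally, take
  $\delta_0<\sigma'e^{-\Xi^2/(2\gamma)}$. Then
  \begin{equation}\label{eq:steep}
    v_j\ge\sigma'\quad\Longrightarrow\quad\xi_j\ge\Xi.
  \end{equation}
  Indeed, if $\xi_j<\Xi$, then $i=\min\{j,\lfloor y\rfloor\}$ satisfies
  $\abs{i-y}\le\Xi/\gamma$. Together with $v_i\ge v_j\ge\sigma'$, this
  would give $\delta\ge\Phi_iv_i>\delta_0$.

  \emph{Case 1: $v_{j+1}<\sigma'$.} By \eqref{eq:crude},
  $\beta_j\le\sigma$. Also $X_j\le\sigma$. If $v_j\le\sigma$, this
  follows from $X_j\le\alpha_j\le v_j$. Otherwise $\xi_j\ge\Xi$, and
  \begin{equation*}
    X_j=v_j-P(\xi_j)\rho_{j-1}-Q(\xi_j)\rho_j
    \le v_{j+1}+(1-Q(\xi_j))\rho_j\le\sigma.
  \end{equation*}
  Since $\alpha_j\ge\max\{X_j,0\}$, we obtain from \eqref{eq:XY}
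  \begin{equation*}
    H(\alpha_j,\beta_j)\ge H(\max\{X_j,0\},\beta_j)
    \ge\kappa_+X_j-\kappa_-Y_j-\eta\bigl(\abs{X_j}+\abs{Y_j}\bigr).
  \end{equation*}

  \emph{Case 2: $v_{j+1}\ge\sigma'$.} The values of $H$ are bounded,
  $X_j\le\abs{I}$, and $Y_j\ge0$. Thus
  \begin{equation*}
    H(\alpha_j,\beta_j)\ge\kappa_+X_j-\kappa_-Y_j-C.
  \end{equation*}
  By \eqref{eq:steep} and \eqref{eq:gauss},
  \begin{equation*}
    \Psi_j\le\Phi_{j+1}\int_0^1e^{-\Xi z}\,dz\le\frac{\Phi_{j+1}}{\Xi}
    \le\eta\,\Phi_{j+1}v_{j+1}.
  \end{equation*}
  So the weights $\Psi_j$ of these indices add up to at most
  $\eta\delta$.

  Multiply the lower bounds for $H$ by $\Psi_j$, sum over $j$, and use
  Estimate~\ref{est:linear}. The result is
  $\sum_j\Psi_jH(\alpha_j,\beta_j)\ge(\kappa_+-\kappa_--C\eta)\delta$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lax}}
After passing to a subsequence and using $u\mapsto-u$, we may assume
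that the data are nondecreasing. Then $a:=u_l<u_r=:b$. The reflection
$(x,u)\mapsto(-x,-u)$ exchanges the two assertions, so it is enough to
prove that $f'(b)\le s$.

Let $\bar u$ be the shock at the jump point. Magnify around this point
by factors $1/\lambda_n\to\infty$, and for each $n$ choose the mesh size
$h_n$ sufficiently small compared with $\lambda_n$. After a shift of the
indices we obtain nondecreasing solutions $w=w^n$ on the unit grid, with
$\nu$ bounded, and numbers $N=\lambda_n/h_n\to\infty$, such that
$w_{\lceil Nx\rceil}(Nt)\to\bar u(x,t)$ in $L^1_\loc$. By
Lemma~\ref{lem:compact}, the convergence holds in
$C([0,1];L^1_\loc(\R))$. Put $\Lambda=\abs{s}+1$. Comparing $w_j$ with
the mean value of $w$ over a block of $\lfloor N\rfloor$ cells just to
the right of $(\Lambda+1)N$, and using monotonicity, we find
\begin{equation}\label{eq:overshoot}
  \sup\bigl\{(w_j(\tau)-b)_+:\ j\le(\Lambda+1)N,\ 0\le\tau\le N\bigr\}
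  \longrightarrow0.
\end{equation}

Let $W_j$ be the primitive of $w$ with $W_0(0)=0$, and set
$V_j=W_j-bj+f(b)\tau$. Then
\begin{equation*}
  V_{j-1}-V_j=b-w_j,\qquad
  \dot V_j=f(b)-J_j\ge f(b)-F(w_j^-,w_j^+),
\end{equation*}
where the inequality holds because $w$ and $A$ are nondecreasing. By
Lemma~\ref{lem:compact}, $N^{-1}V_{\lceil Nx\rceil}(Nt)$ converges
locally uniformly to $(b-a)(st-x)_+$.

Given $\eta>0$, take $\gamma$ and $\delta_0$ from
Estimate~\ref{est:flux}. Let $Z=\int_\R\Phi=\sum_j\Psi_j$, and fix
$0<\delta<\min\{\delta_0,Z(b-a)\}$. With the weights \eqref{eq:weights},
which depend on $y$, define
\begin{equation*}
  G(y,\tau)=\sum_j\Psi_jV_j(\tau)+\delta y,\qquad
  M(\tau)=\min_{\abs{y}\le\Lambda N}G(y,\tau).
\end{equation*}
The function $N^{-1}G(Nx,Nt)$ converges locally uniformly to
$Z(b-a)(st-x)_++\delta x$. This limit has its only minimum at $x=st$,
with the value $\delta st$. Hence
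\begin{equation}\label{eq:Mlimit}
  N^{-1}\bigl(M(N)-M(0)\bigr)\longrightarrow\delta s,
\end{equation}
and for large $n$ every minimizer $y$ is interior, for all
$\tau\in[0,N]$. Since $\partial_y\Psi_j=\Phi_j-\Phi_{j+1}$, the equation
$\partial_yG=0$ at a minimizer reads
\begin{equation*}
  \sum_j\Phi_j(b-w_j)=\delta.
\end{equation*}
Furthermore, $M$ is Lipschitz continuous, and for almost every $\tau$,
\begin{equation*}
  \dot M=\partial_\tau G(y,\tau)
  \ge\sum_j\Psi_j\bigl(f(b)-F(w_j^-,w_j^+)\bigr).
\end{equation*}
Replace $w_j$ by $\min\{w_j,b\}$ in the last two sums. This changes them
by $o(1)$, uniformly in $\tau$, because of \eqref{eq:overshoot}, the
Lipschitz continuity of $S$ and $F$, and the decay of $\Phi$.
Estimate~\ref{est:flux} applies to the truncated sequence and yields
$\dot M\ge(f'(b)-\eta)\delta-o(1)$. In view of \eqref{eq:Mlimit},
$s\ge f'(b)-\eta$. Since $\eta$ was arbitrary, the theorem is proved.
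\qed

\subsection{Proof of Theorem~\ref{thm:main}}
We work under the hypotheses of the theorem, and begin with two lemmas
about solutions on the unit grid. The first says that a solution which
is not monotone must lose variation.

\begin{lemma}\label{lem:monotone}
  Let $w^n$ be solutions on the unit grid for $\tau_0\le\tau\le0$, with
  $\nu_n\to\nu<\infty$, and suppose that $w^n_j\to w_j$ uniformly in
  $\tau$ for each $j$. If the total variations satisfy
  $\TV^n(\tau_0)-\TV^n(0)\to0$, where $\tau_0<0$, then the sequence
  $w(\tau_0)$ is monotone.
\end{lemma}

\begin{proof}
  The limit $w$ solves the scheme. Suppose that $w(\tau_0)$ is not
  monotone. Using $u\mapsto-u$ if necessary, we find $i<k$ such that
  $\mu:=\max_{i\le j\le k}w_j$ exceeds $w_i$ and $w_k$ at time $\tau_0$,
  and hence on some interval $[\tau_0,\tau_1]$. Apply
  Lemma~\ref{lem:extremum} to $w^n$ and let $n\to\infty$. It follows
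  that $\mu$ is constant on this interval.

  Fix $\tau\in(\tau_0,\tau_1)$, and let $p\le j\le q$ be a maximal run
  of indices between $i$ and $k$ with $w_j(\tau)=\mu$. For these indices
  $\dot w_j(\tau)=0$, so $J_{p-1}=J_q$. We have $w_{p-1}^+=w_q^-=\mu$,
  since $S$ vanishes at a local maximum. We also have $w_{p-1}^-<\mu$
  and $w_q^+<\mu$, since $\phi<2$. For any $z$ between
  $\max\{w_{p-1}^-,w_q^+\}$ and $\mu$, the monotonicity of $A$ and $F$
  gives
  \begin{equation*}
    J_{p-1}\le F(w_{p-1}^-,\mu)\le F(z,z)\le F(\mu,w_q^+)\le J_q.
  \end{equation*}
  Thus $f$ is constant on an interval, contrary to our assumption.
\end{proof}

\begin{lemma}\label{lem:ancient}
  Let $w$ be a solution on the unit grid for $\tau\le0$, with values in
  $I$, such that $w(\tau)$ is monotone for every $\tau<0$. Suppose that
  its primitive satisfies $W_0(0)=0$ and, for some $p,q\in\R$,
  \begin{equation}\label{eq:touch}
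    W_j(\tau)\ge pj+q\tau\qquad\text{for all $j\in\Z$ and $\tau\le0$.}
  \end{equation}
  Then $q+f(p)\ge0$.
\end{lemma}

\begin{proof}
  For $0\le t\le1$, the functions $w_j(N(t-1))$ solve \eqref{eq:scheme}
  with $h=1/N$, $\eps=\nu/N$, and monotone data. Their primitives are
  $N^{-1}W_j(N(t-1))$. Let $\hat u$ and $\hat U$ be limits as
  $N\to\infty$, according to Lemma~\ref{lem:compact}. By
  Theorem~\ref{thm:lax} and Lemmas~\ref{lem:laxol} and
  \ref{lem:volpert}, $\hat u$ is an entropy solution with $\eps=0$. So
  $\hat U$ solves \eqref{eq:HJ} with $\eps=0$, by
  Lemma~\ref{lem:HJ}(b). We have $\hat U(x,0)\ge px-q$ and
  $\hat U(0,1)=0$. Comparison with the solution $px-q-f(p)t$ gives
  $0\ge-q-f(p)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Take any sequence $h\to0$, with data in the given class and with
  $\eps_h$ in the given range. Passing to a subsequence, we may assume
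  that the data converge in $L^1_\loc(\R)$, that $\eps_h\to\eps_0$ and
  $\nu_h=\eps_h/h\to\nu\in[0,\infty]$, and that $U_h\to U$ as in
  Lemma~\ref{lem:compact}. By Lemma~\ref{lem:HJ}, it suffices to show
  that $U$ solves \eqref{eq:HJ} with $\eps=\eps_0$. The reflection
  $u\mapsto-u$ preserves the hypotheses and exchanges sub- and
  supersolutions, so we need only prove that $U$ is a supersolution.

  Let $\zeta$ be smooth, and let $U-\zeta$ have a strict local minimum
  at $(x_0,t_0)\in\Pi_T$. Write $p=\zeta_x(x_0,t_0)$ and
  $q=\zeta_t(x_0,t_0)$. We must show that
  \begin{equation}\label{eq:super}
    q+f(p)\ge\eps_0A'(p)\,\zeta_{xx}(x_0,t_0).
  \end{equation}

  \emph{Case 1: $\nu=\infty$.} This occurs only when $A$ is strictly
  increasing. The function $U_j(t)-\zeta(x_j,t)$ has local minima at
  points $(x_j,t)$ that tend to $(x_0,t_0)$. Let
  $p_j=(\zeta(x_j,t)-\zeta(x_{j-1},t))/h$. At these minima $u_j\le p_j$,
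  $u_{j+1}\ge p_{j+1}$, and
  \begin{equation}\label{eq:case1}
    \zeta_t+F(u_j^-,u_j^+)=\nu_h\bigl(A(u_{j+1})-A(u_j)\bigr)
    \ge\eps_h\frac{A(p_{j+1})-A(p_j)}{h}.
  \end{equation}
  The left-hand side is bounded, so $A(u_{j+1})-A(u_j)\to0$. As $A$ is
  strictly increasing, $u_j$ and $u_{j+1}$ both tend to $p$, and so do
  $u_j^\pm$. Passing to the limit in \eqref{eq:case1} gives
  \eqref{eq:super}.

  \emph{Case 2: $\nu<\infty$.} Now $\eps_0=0$. On a small fixed
  neighborhood of $(x_0,t_0)$ we minimize the penalized function
  \begin{equation*}
    U_j(t)-\zeta(x_j,t)-\sqrt h\,\TV(t).
  \end{equation*}
  Since $\TV\le B$, the minimum points $(x_{j_h},t_h)$ tend to
  $(x_0,t_0)$. Define
  \begin{equation*}
    w_j^h(\tau)=u_{j_h+j}(t_h+h\tau),\qquad
    W_j^h(\tau)=\frac{U_{j_h+j}(t_h+h\tau)-U_{j_h}(t_h)}{h}.
  \end{equation*}
  These are a solution on the unit grid and its primitive. Because
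  $\nu_h$ is bounded, they are uniformly Lipschitz in $\tau$, and
  $|W_j^h(\tau)|\le C(\abs{j}+\abs{\tau})$. Along a subsequence they
  converge, locally uniformly, to a solution $w$ and its primitive $W$.
  For fixed $j$ and $\tau\le0$, minimality gives
  \begin{equation*}
    W_j^h(\tau)\ge pj+q\tau+o(1)
    +\frac{\TV(t_h+h\tau)-\TV(t_h)}{\sqrt h}.
  \end{equation*}
  The last term is nonnegative, so $W$ satisfies \eqref{eq:touch}. The
  left-hand side is bounded, so $\TV(t_h+h\tau)-\TV(t_h)=O(\sqrt h)$. By
  Lemma~\ref{lem:monotone}, $w(\tau)$ is monotone for each $\tau<0$.
  Lemma~\ref{lem:ancient} now gives $q+f(p)\ge0$, which is
  \eqref{eq:super}.
\end{proof}

\section{Inadmissible traveling waves}\label{sec:waves}
In this section and the next, $\eps=0$, $f$ is nondecreasing, and
$F(u,v)=f(u)$. This $F$ is both the Godunov and the Engquist--Osher
flux, and the scheme is \eqref{eq:simple}. The examples apply equally to
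\eqref{eq:main} with $\eps>0$ when $A$ is constant on the range of the
data.

\begin{theorem}\label{thm:necessary}
  Suppose that the limiter violates \eqref{eq:crit}. Then there are an
  increasing Lipschitz flux $f$ and monotone solutions of the scheme
  that converge, as $h\to0$, to a shock violating Lax's inequalities.
  The flux is affine near the two states of the shock, and it is smooth
  if $\phi$ is smooth on $(0,\infty)$.
\end{theorem}

For most limiters in common use, the flux can be taken from the class of
Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:tanh}
  Suppose that $\phi$ is smooth near $\theta=1$, with $\phi(1)=1$ and
  $\phi'(1)\ne\frac13$. Then the conclusion that monotone solutions
  converge to a shock violating Lax's inequalities holds for a smooth,
  strictly increasing flux with exactly one inflection point in
  $I=[-1,1]$. For this flux and $B\ge2$,
  $\liminf_{h\to0}\mathcal{E}(h,0)>0$.
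\end{theorem}

\begin{example}
  We have $\phi'(1)=\frac12$ for the van Leer limiter
  $2\theta/(1+\theta)$, for the van Albada limiter
  $(\theta+\theta^2)/(1+\theta^2)$, and for the generalized minmod
  limiters $\min\{m\theta,(1+\theta)/2,m\}$ with $1<m\le2$. The case
  $m=2$ is the monotonized central limiter. Thus, within the last
  family, Theorem~\ref{thm:main} holds for $m=1$ and for no larger $m$.
\end{example}

Both theorems are proved by choosing the wave first and the flux
afterwards. For a bounded, increasing $C^1$ function $w$, define
\begin{gather*}
  \bar w(\tau)=\int_\tau^{\tau+1}w(z)\,dz,\qquad
  r(\tau)=\bar w(\tau)-\bar w(\tau-1),\\
  \ell(\tau)=\bar w(\tau)-\tfrac12S\bigl(r(\tau+1),r(\tau)\bigr).
\end{gather*}

\begin{lemma}\label{lem:wave}
  If $f(\ell(\tau))=w(\tau)$ for all $\tau$, then
  $u_j(t)=\bar w(t/h-j)$ solves the scheme with the initial function
  $w(-x/h)$. As $h\to0$, it converges to the shock with
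  $u_l=w(+\infty)$, $u_r=w(-\infty)$, and $s=1$.
\end{lemma}

\begin{proof}
  With $\tau=t/h-j$ we have $u_j^-=\ell(\tau)$, and so $J_j=w(\tau)$.
  Hence $h\dot u_j=w(\tau+1)-w(\tau)=J_{j-1}-J_j$. The rest is clear.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:necessary}]
  By continuity, $\phi(\theta_0)>\phi^*(\theta_0)$ for some
  $\theta_0\ne1$. Put $\xi_0=\abs{\log\theta_0}$. Let
  $\chi:\R\to[-1,1]$ be smooth, equal to $1$ on $(-\infty,-1]$ and to
  $-1$ on $[1,\infty)$. For small $\lambda>0$ set
  $\xi(\tau)=\xi_0\chi(\lambda\tau)$, and define $w$ by
  \begin{equation*}
    w(-\infty)=0,\qquad w'(\tau)=\exp\int_0^\tau\xi(z)\,dz.
  \end{equation*}
  Then $w$ is bounded. Uniformly for $\tau\in\R$ and $\abs{z}\le2$, we
  have $w'(\tau+z)=w'(\tau)e^{\xi(\tau)z}(1+O(\lambda))$. Since
  $r(\tau)=\int_0^1\int_0^1w'(\tau+z-z')\,dz\,dz'$ and $w''=\xi w'$, it
  follows that
  \begin{gather*}
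    \bar w'=E(\xi)\,w'\,(1+O(\lambda)),\qquad
    r=E(\xi)E(-\xi)\,w'\,(1+O(\lambda)),\\
    r'=(\xi+O(\lambda))\,r.
  \end{gather*}
  The ratio $\theta(\tau)=r(\tau+1)/r(\tau)$ therefore satisfies
  $\theta=e^\xi+O(\lambda)$ and $\theta'=O(\lambda)$. We differentiate
  $\ell=\bar w-\frac12\phi(\theta)r$, using that $\phi$ is Lipschitz and
  that $\xi E(-\xi)=1-e^{-\xi}$. With $k$ as in \eqref{eq:speed}, this
  gives, almost everywhere,
  \begin{equation}\label{eq:ellprime}
    \frac{\ell'}{w'}
    =E(\xi)\Bigl(1-\tfrac12(1-e^{-\xi})\phi(e^\xi)\Bigr)+O(\lambda)
    =k(e^\xi)+O(\lambda).
  \end{equation}
  As $0\le\phi\le2$, the factor in parentheses lies between $1$ and
  $e^{-\xi}$. So for small $\lambda$ the quotient $\ell'/w'$ lies between
  two positive constants. Moreover, $\ell$ and $w$ have the same limits
  at $\pm\infty$. Hence $f=w\circ\ell^{-1}$ is increasing and Lipschitz
  on $[0,w(+\infty)]$, and Lemma~\ref{lem:wave} applies.

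  For $\abs{\tau}>\lambda^{-1}+2$ the error terms above vanish. Thus $f$
  is affine near the end points, and we extend it affinely. Its slopes
  there are
  \begin{equation*}
    f'(u_r)=1/k(e^{\xi_0}),\qquad f'(u_l)=1/k(e^{-\xi_0}).
  \end{equation*}
  By \eqref{eq:exact},
  \begin{equation*}
    k(e^\xi)-1=-\tfrac12E(\xi)(1-e^{-\xi})
    \bigl(\phi(e^\xi)-\phi^*(e^\xi)\bigr).
  \end{equation*}
  If $\theta_0>1$, then $f'(u_r)>1=s$. If $\theta_0<1$, then
  $f'(u_l)<1=s$. Finally, if $\phi$ is smooth on $(0,\infty)$, then so
  are $\ell$ and $f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tanh}]
  Take $w(\tau)=\tanh(\lambda\tau)$ with $\lambda>0$ small, and use
  $z=w(\tau)$ as the variable. By the addition formula, for
  $\abs{\sigma}\le2$,
  \begin{equation*}
    w(\tau+\sigma)
    =z+(1-z^2)\frac{\tanh\lambda\sigma}{1+z\tanh\lambda\sigma}
    =z+(1-z^2)\bigl(\lambda\sigma-z\lambda^2\sigma^2+O(\lambda^3)\bigr).
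  \end{equation*}
  In this proof $O(\lambda^k)$ stands for $\lambda^k$ times a function
  that is smooth up to $z=\pm1$ and $\lambda=0$. Integration in $\sigma$
  yields
  \begin{align*}
    \bar w(\tau)&=z+(1-z^2)
    \bigl(\tfrac12\lambda-\tfrac13z\lambda^2+O(\lambda^3)\bigr),\\
    r(\tau)&=(1-z^2)\,\lambda\,\bigl(1+O(\lambda^2)\bigr),\\
    r(\tau+1)&=(1-z^2)\,\lambda\,\bigl(1-2z\lambda+O(\lambda^2)\bigr).
  \end{align*}
  So $r(\tau+1)/r(\tau)=1-2z\lambda+O(\lambda^2)$. With
  $c=\phi'(1)-\frac13\ne0$ we arrive at
  \begin{equation*}
    \ell(\tau)=\Gamma(z),\qquad
    \Gamma(z)=z+\lambda^2(1-z^2)\bigl(cz+O(\lambda)\bigr).
  \end{equation*}
  For small $\lambda$, $\Gamma$ is an increasing diffeomorphism of
  $[-1,1]$. Its second derivative $\lambda^2(-6cz+O(\lambda))$ is
  strictly monotone and changes sign once. Therefore $f=\Gamma^{-1}$,
  extended smoothly and increasingly to $\R$, has exactly one inflection
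  point in $[-1,1]$, and
  \begin{equation*}
    f'(\pm1)=1+2c\lambda^2+O(\lambda^3).
  \end{equation*}
  Lemma~\ref{lem:wave} gives the shock $u_l=1$, $u_r=-1$, $s=1$. Since
  $f'(1)$ and $f'(-1)$ lie strictly on the same side of $1$, one of Lax's
  inequalities fails, and the shock is not admissible. The entropy
  solutions with the data $w(-x/h)$ converge to the entropy solution of
  the Riemann problem. Both limits are functions of $x/t$, and they
  differ. Hence $\liminf_{h\to0}\mathcal{E}(h,0)>0$.
\end{proof}

\section{Nonconvergence for Riemann data}\label{sec:riemann}
The data in the previous section depend on $h$. We now give examples
with fixed data, in which the scheme is attracted to the wrong solution.

\begin{theorem}\label{thm:riemann}
  Let $f$ be nondecreasing, with $f(0)=0$, $f(1)=1$, and
  \begin{equation}\label{eq:fbound}
    f(u)\le\max\{\tfrac18,\,10u-9\}\qquad\text{for $0\le u\le1$.}
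  \end{equation}
  Suppose that one of the following conditions holds:
  \begin{itemize}
  \item[\textnormal{(a)}] $\phi(\theta)\ge\min\{\theta/2,1\}$ for
    $\theta>0$, and $f(u)\le u/40$ for $0\le u\le0.07$;
  \item[\textnormal{(b)}] $\phi(\theta)\ge\min\{\theta/2,2\}$ for
    $\theta>0$.
  \end{itemize}
  Then the solution of \eqref{eq:simple} with
  $u^0=\mathbf{1}_{\{x<0\}}$ satisfies
  \begin{equation*}
    \norm{u_h(\cdot,t)-\mathbf{1}_{\{x<t\}}}_{L^1(\R)}\le Ch
    \qquad\text{for all $t\ge0$,}
  \end{equation*}
  with an absolute constant $C$. If $f(0.1)>0.1$, the limit is not the
  entropy solution.
\end{theorem}

\begin{example}
  Take the polygonal line through
  \begin{equation*}
    (0,0),\quad(0.08,\,0.001),\quad(0.09,\,0.11),\quad(0.95,\,0.12),
    \quad(1,1),
  \end{equation*}
  extend it affinely, and convolve it with a sufficiently narrow even
  mollifier. The result is a smooth flux with $f'>0$ and $f(0.1)>0.1$
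  that satisfies \eqref{eq:fbound} and the flux condition in (a). It is
  convex, then concave, then convex. Every limiter that is at least as
  large as minmod satisfies the limiter condition in (a). So this single
  flux defeats the whole second order TVD region, and the restriction to
  one inflection point in Theorem~\ref{thm:main} is sharp.

  If the vertex $(0.08,\,0.001)$ is omitted, the flux has one inflection
  point and case (b) applies. This case covers the superbee limiter, the
  monotonized central limiter, and Koren's limiter
  $\min\{2\theta,(2+\theta)/3,2\}$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:riemann}]
  By scaling we may take $h=1$. The sequence $\{u_j(t)\}$ is
  nonincreasing, with values in $[0,1]$, so $u_j^-\le u_j$. Since
  $D_j=0$ in \eqref{eq:incr}, we have $u_j\equiv1$ for $j\le0$. Since
  $\{\dot u_j\}$ is bounded in $\ell^1$, $u_j(t)\to0$ as $j\to\infty$.
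  Put
  \begin{equation*}
    M_j(t)=(-j)_++\int_0^tf(u_j^-)\,dt'.
  \end{equation*}
  Then $M_{j-1}-M_j=u_j$, $M_j=t-j$ for $j\le0$, and $M_j\to0$ as
  $j\to\infty$, locally uniformly in $t$. From $0\le u_j\le1$ we get
  \begin{equation}\label{eq:lower}
    M_j(t)\ge(t-j)_+.
  \end{equation}

  We construct an upper barrier. Let $\kappa=0.01$ in case (a) and
  $\kappa=0$ in case (b). Put $b_0=\kappa+\frac18\le0.135$ and
  \begin{equation*}
    N(\tau)=
    \begin{cases}
      \kappa e^{\tau+1},&\tau\le-1,\\
      \kappa+\frac18(\tau+1),&-1\le\tau\le0,\\
      \tau+b_0e^{-5\tau},&\tau\ge0.
    \end{cases}
  \end{equation*}
  Then $0\le N(\tau)-\tau_+\le b_0$. We claim that
  \begin{equation*}
    d(t):=\sup_j\bigl(M_j(t)-N(t-j)\bigr)_+
  \end{equation*}
  vanishes identically. It is Lipschitz continuous, and $d(0)=0$. Where
  $d>0$ the supremum is attained, and almost everywhere on this set
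  $\dot d=f(u_j^-)-N'(\tau)$, where $j$ is a maximizing index and
  $\tau=t-j$. By Gronwall's inequality it suffices to prove that
  \begin{equation}\label{eq:goal}
    f(u_j^-)\le N'(\tau)+Cd,
  \end{equation}
  where now $C$ may depend on $f$. At such an index $M_j=N(\tau)+d$ and
  $M_{j-1}\le N(\tau+1)+d$, so
  \begin{equation}\label{eq:ubound}
    u_j^-\le u_j\le N(\tau+1)-N(\tau).
  \end{equation}

  \emph{Case $\tau>0$.} Write $\beta=b_0e^{-5\tau}$. Then
  \eqref{eq:ubound} gives $u_j^-\le1-0.9\beta$. By \eqref{eq:fbound},
  $f(u_j^-)\le\max\{\frac18,1-9\beta\}\le1-5\beta=N'(\tau)$.

  \emph{Case $-1<\tau<0$.} The right-hand side of \eqref{eq:ubound} is
  convex in $\tau$, and it is smaller than $0.9$ at $\tau=-1$ and at
  $\tau=0$. Hence $f(u_j^-)\le\frac18=N'(\tau)$.

  \emph{Case $\tau<-1$.} Here the limiter enters. The lower bound on
  $\phi$ gives
  \begin{equation*}
    u_j^-\le\max\bigl\{\tfrac54u_j-\tfrac14u_{j-1},\ \tilde u\bigr\},
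  \end{equation*}
  where $\tilde u=\frac12(u_j+u_{j+1})$ in case (a) and
  $\tilde u=u_{j+1}$ in case (b). We have
  $N(\tau+1)\le\kappa+\frac18(\tau+2)_+$, while
  $M_{j-2}\ge(\tau+2)_+$ by \eqref{eq:lower}. Therefore
  \begin{equation*}
    \tfrac54u_j-\tfrac14u_{j-1}
    =\tfrac32M_{j-1}-\tfrac54M_j-\tfrac14M_{j-2}
    \le\tfrac32(\kappa+d).
  \end{equation*}
  In case (b), $\tilde u\le M_j=d$. Thus $u_j^-\le\frac32d$, and
  \eqref{eq:goal} holds. In case (a),
  $\tilde u=\frac12(M_{j-1}-M_{j+1})\le\frac12(0.135+d)$. Together with
  \eqref{eq:ubound}, this yields
  \begin{equation*}
    u_j^-\le\min\{0.07,\,N(\tau+1)\}+\tfrac32d,
  \end{equation*}
  and so $f(u_j^-)\le\frac1{40}N(\tau+1)+Cd$. The quotient
  $N(\tau+1)/N'(\tau)$ equals $e$ for $\tau\le-2$, and it is at most
  $13.5\,e<40$ for $-2<\tau<-1$. This proves \eqref{eq:goal}.

  Hence $M_j(t)\le N(t-j)$ for all $j$ and $t$. With
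  $n=\lfloor t\rfloor$ we conclude that
  \begin{equation*}
    \sum_{j>n}u_j=M_n\le1+b_0,\qquad
    \sum_{j\le n}(1-u_j)=M_n-(t-n)\le b_0,
  \end{equation*}
  which is the error bound. The shock $u_l=1$, $u_r=0$, $s=1$ is
  admissible only if $f(z)\le z$ on $[0,1]$.
\end{proof}

\section{Concluding remarks}\label{sec:final}
Below the curve $\phi^*$, a limiter enforces the part of the entropy
condition that can be seen at the two ends of a front. For a flux with
one inflection point that is the whole condition. With two inflection
points the interior of the front matters as well, and no second order
TVD limiter controls it. For such fluxes a modification of the scheme,
as in \cite{CCL,BBP,KPP,QS}, cannot be dispensed with.

Several questions are left open. Theorem~\ref{thm:main} rests on
compactness and provides no rate. It concerns semi-discrete schemes, and
a time discretization with a fixed Courant number will change the
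critical curve. It allows $A$ to be constant on an interval only when
$\eps=O(h)$. For fixed $\eps>0$ the limit at the grid scale becomes an
obstacle problem, which we have not analyzed. Finally, we have shown
that \eqref{eq:crit} is necessary for Lax's inequalities in the class of
all fluxes. Within the class of fluxes with one inflection point, we
have proved failure only for the limiters in Theorems~\ref{thm:tanh} and
\ref{thm:riemann}(b), and only with the upwind flux.

\begin{thebibliography}{99}

\bibitem{AM} B.~Andreianov and M.~Maliki, A note on uniqueness of entropy
solutions to degenerate parabolic equations in $\R^N$, \emph{NoDEA} 17
(2010), 109--118.

\bibitem{BS} G.~Barles and P.~E. Souganidis, Convergence of approximation
schemes for fully nonlinear second order equations, \emph{Asymptotic
Anal.} 4 (1991), 271--283.

\bibitem{BBP} F.~Bouchut, C.~Bourdarias, and B.~Perthame, A MUSCL method
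satisfying all the numerical entropy inequalities, \emph{Math. Comp.} 65
(1996), 1439--1461.

\bibitem{Carrillo} J.~Carrillo, Entropy solutions for nonlinear degenerate
problems, \emph{Arch. Ration. Mech. Anal.} 147 (1999), 269--361.

\bibitem{CCL} B.~Cockburn, F.~Coquel, and P.~LeFloch, An error estimate
for finite volume methods for multidimensional conservation laws,
\emph{Math. Comp.} 63 (1994), 77--103.

\bibitem{CIL} M.~G. Crandall, H.~Ishii, and P.-L. Lions, User's guide to
viscosity solutions of second order partial differential equations,
\emph{Bull. Amer. Math. Soc.} 27 (1992), 1--67.

\bibitem{CM} M.~G. Crandall and A.~Majda, Monotone difference
approximations for scalar conservation laws, \emph{Math. Comp.} 34
(1980), 1--21.

\bibitem{EK} S.~Evje and K.~H. Karlsen, Monotone difference approximations
of $BV$ solutions to degenerate convection-diffusion equations,
\emph{SIAM J. Numer. Anal.} 37 (2000), 1838--1860.

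\bibitem{GGIS} Y.~Giga, S.~Goto, H.~Ishii, and M.-H. Sato, Comparison
principle and convexity preserving properties for singular degenerate
parabolic equations on unbounded domains, \emph{Indiana Univ. Math. J.}
40 (1991), 443--470.

\bibitem{Harten} A.~Harten, High resolution schemes for hyperbolic
conservation laws, \emph{J. Comput. Phys.} 49 (1983), 357--393.

\bibitem{JY} N.~Jiang and H.~Yang, On convergence of semi-discrete high
resolution schemes with van Leer's flux limiter for conservation laws,
\emph{Methods Appl. Anal.} 12 (2005), 89--102.

\bibitem{KR} K.~H. Karlsen and N.~H. Risebro, A note on front tracking and
the equivalence between viscosity solutions of Hamilton--Jacobi equations
and entropy solutions of scalar conservation laws, \emph{Nonlinear Anal.}
50 (2002), 455--469.

\bibitem{KRS} K.~H. Karlsen, N.~H. Risebro, and E.~B. Storr{\o}sten, $L^1$
error estimates for difference approximations of degenerate
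convection-diffusion equations, \emph{Math. Comp.} 83 (2014), 2717--2762;
arXiv:1205.0907.

\bibitem{KRS2} K.~H. Karlsen, N.~H. Risebro, and E.~B. Storr{\o}sten, On
the convergence rate of finite difference methods for degenerate
convection-diffusion equations in several space dimensions, \emph{ESAIM
Math. Model. Numer. Anal.} 50 (2016), 499--539.

\bibitem{Kruzkov} S.~N. Kru\v{z}kov, First order quasilinear equations in
several independent variables, \emph{Math. USSR-Sb.} 10 (1970), 217--243.

\bibitem{KPP} A.~Kurganov, G.~Petrova, and B.~Popov, Adaptive semidiscrete
central-upwind schemes for nonconvex hyperbolic conservation laws,
\emph{SIAM J. Sci. Comput.} 29 (2007), 2381--2401.

\bibitem{KT} A.~Kurganov and E.~Tadmor, New high-resolution central
schemes for nonlinear conservation laws and convection-diffusion
equations, \emph{J. Comput. Phys.} 160 (2000), 241--282.

\bibitem{Kuznetsov} N.~N. Kuznetsov, Accuracy of some approximate methods
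for computing the weak solutions of a first-order quasi-linear equation,
\emph{USSR Comput. Math. Math. Phys.} 16 (1976), no.~6, 105--119.

\bibitem{vanLeer} B.~van Leer, Towards the ultimate conservative
difference scheme V, \emph{J. Comput. Phys.} 32 (1979), 101--136.

\bibitem{LL} P.~G. LeFloch and J.-G. Liu, Generalized monotone schemes,
discrete paths of extrema, and discrete entropy conditions, \emph{Math.
Comp.} 68 (1999), 1025--1055.

\bibitem{LS} P.-L. Lions and P.~E. Souganidis, Convergence of MUSCL and
filtered schemes for scalar conservation laws and Hamilton--Jacobi
equations, \emph{Numer. Math.} 69 (1995), 441--470.

\bibitem{Osher} S.~Osher, Convergence of generalized MUSCL schemes,
\emph{SIAM J. Numer. Anal.} 22 (1985), 947--961.

\bibitem{PT} B.~Popov and O.~Trifonov, One-sided stability and convergence
of the Nessyahu--Tadmor scheme, \emph{Numer. Math.} 104 (2006), 539--559.

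\bibitem{QS} J.-M. Qiu and C.-W. Shu, Convergence of high order finite
volume weighted essentially nonoscillatory scheme and discontinuous
Galerkin method for nonconvex conservation laws, \emph{SIAM J. Sci.
Comput.} 31 (2008), 584--607.

\bibitem{Sweby} P.~K. Sweby, High resolution schemes using flux limiters
for hyperbolic conservation laws, \emph{SIAM J. Numer. Anal.} 21 (1984),
995--1011.

\bibitem{Volpert} A.~I. Vol$'$pert, The spaces $BV$ and quasilinear
equations, \emph{Math. USSR-Sb.} 2 (1967), 225--267.

\bibitem{WS} Y.~Wei and C.-W. Shu, A class of high-order
discontinuous-Galerkin methods satisfying infinitely many entropy
conditions with provable error estimates and strong convergence for
general nonlinear conservation laws, arXiv:2609.04687 (2026).

\bibitem{Yang} H.~Yang, On wavewise entropy inequalities for
high-resolution schemes I: The semidiscrete case, \emph{Math. Comp.} 65
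(1996), 45--67.

\bibitem{Yang2} H.~Yang, On wavewise entropy inequalities for
high-resolution schemes II, \emph{SIAM J. Numer. Anal.} 36 (1999), 1--31.

\end{thebibliography}

\end{document}
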